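\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbf R}}
\newcommand{\Sph}{{\mathbf S}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\eqr}[1]{(\ref{#1})}

\begin{document}

\title[Sharp dimension bounds for ancient flows]{Sharp dimension bounds for ancient mean curvature flows in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal bound, asymptotically as the dimension goes to infinity, for the number of polynomially growing caloric functions on an ancient mean curvature flow and for the number of drift eigenvalues on a shrinker. In particular, an $n$-dimensional ancient flow with entropy at most $\lambda_0$ lies in an affine subspace of dimension $(\lfloor\lambda_0\rfloor+o(1))\,n$, and this is sharp for every $\lambda_0$.
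\end{abstract}

\maketitle

\section{Introduction}

An ancient mean curvature flow $M_t^n\subset\RR^N$ is a smooth family of immersions, defined for $t<0$, whose position vector satisfies $\partial_tx=\Delta_{M_t}x$. We assume that $x$ is proper on $M\times[a,b]$ whenever $a<b<0$. The entropy of an $n$-dimensional submanifold $\Sigma$ is
\begin{align}
\lambda(\Sigma)=\sup_{x_0\in\RR^N,\ T>0}\ (4\pi T)^{-\frac n2}\int_\Sigma \e^{-\frac{|x-x_0|^2}{4T}}\,.
\end{align}
Let $\cP_d$ be the space of solutions of $\partial_tu=\Delta_{M_t}u$ with $|u|\le C_u\,(1+|x|+|t|^{\frac12})^d$. The coordinate functions are in $\cP_1$, so a bound for $\dim\cP_1$ bounds the codimension of the flow.

Colding and Minicozzi, \cite{CM1}, proved that if $\lambda(M_t)\le\lambda_0$ and $d\geq1$, then $\dim\cP_d\le C_n\,\lambda_0\,d^n$; cf.\ the earlier work of Calle, \cite{Ca}. Hence, the flow lies in a subspace of dimension at most $C_n\,\lambda_0$. The powers of $d$ and $\lambda_0$ are optimal, but the argument leaves the optimal constant open. On a static plane, $\dim\cP_d=\binom{n+d}{d}$. The sharp comparison with this number is the counterpart for mean curvature flow of Yau's question on the sharp dimension bound for harmonic functions when the Ricci curvature is nonnegative, where counterexamples have been announced, \cite{O}. For $d=0$, the sharp bound $\dim\cP_0\le\lambda_0$ was obtained recently in \cite{S}.

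Our main theorem gives the sharp comparison for every integer degree as $n\to\infty$:

\begin{Thm}\label{t:main}
Given $\lambda_0\ge1$, an integer $d\ge1$ and $\epsilon>0$, there exists $n_0$ so that if $M^n_t\subset\RR^N$ is an ancient flow with $n\ge n_0$ and $\lambda(M_t)\le\lambda_0$ for all $t$, then
\begin{align}\label{e:main}
\dim\cP_d\le\left(\lfloor\lambda_0\rfloor+\epsilon\right)\binom{n+d}{d}\,.
\end{align}
\end{Thm}

There is no assumption on the curvature or on the tangent flows, and $n_0$ does not depend on $N$. The case $d=1$ gives:

\begin{Cor}\label{c:codim}
For $n\geq n_0(\lambda_0,\epsilon)$, every ancient flow $M^n_t$ with $\lambda(M_t)\le\lambda_0$ lies in an affine subspace of dimension at most $(\lfloor\lambda_0\rfloor+\epsilon)\,n$. In particular, if $\lambda_0<2$, then its codimension in this subspace is at most $\epsilon\,n$.
\end{Cor}

The coefficient $\lfloor\lambda_0\rfloor$ cannot be lowered in either statement, for any $\lambda_0$ or $d$; see Subsection \ref{ss:sharp}. Thus, to leading order, only the integer part of the entropy matters.

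\vskip2mm
We do not estimate $n_0$, and we do not know whether $\dim\cP_d\le\lambda_0\binom{n+d}{d}$ holds in each fixed dimension. The next bound holds for all $n$. By Stirling's formula, it exceeds $\lambda_0\binom{n+d}{d}$ by a factor of at most $3\sqrt{\min\{n,d\}}$ when $d$ is an integer.

\begin{Thm}\label{t:all}
If $M^n_t$ is an ancient flow with $\lambda(M_t)\le\lambda_0$ and $d>0$, then
\begin{align}
\dim\cP_d\le\lambda_0\left(1+\frac nd\right)^d\left(1+\frac dn\right)^n\,.
\end{align}
In particular, the flow lies in an affine subspace of dimension less than $\e\,(n+1)\,\lambda_0$.
\end{Thm}

A shrinker is a submanifold with mean curvature vector $H=-\frac12\,x^\perp$. Let $\cL=\Delta-\frac12\nabla_{x^T}$ be its drift Laplacian and let $0=\mu_1\le\mu_2\le\dots$ be the eigenvalues of $-\cL$ in the Gaussian $L^2$ space. By \cite{CM1}, at most $C_n\,\lambda(\Sigma)\,\mu^n$ of them lie in $[0,\mu]$ for $\mu\ge\frac12$. Here we get:

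\begin{Thm}\label{t:shrinker}
If $\Sigma^n\subset\RR^N$ is a properly immersed shrinker with $\lambda(\Sigma)\le\lambda_0$ and $d\ge1$ is an integer, then:
\begin{enumerate}
\item $\sum_jq^{2\mu_j}\le\lambda_0\,(1-q)^{-n}$ for all $q\in(0,1)$.
\item The number of $j$ with $2\mu_j\le d$ is at most $(\lfloor\lambda_0\rfloor+o(1))\binom{n+d}{d}$.
\item If $\lambda_0<2$ and $0<\sigma<\log\frac2{\lambda_0}$, then the number of $j$ with $|2\mu_j-d|\le\frac{\sigma}{\log n}$ is $(1+o(1))\binom{n+d}{d}$.
\end{enumerate}
The terms $o(1)$ go to zero as $n\to\infty$, uniformly in $\Sigma$ and $N$, for fixed $\lambda_0$, $d$ and $\sigma$.
\end{Thm}

The proofs also apply to minimal cones. Cheng, Li and Yau, \cite{CLY}, showed that the volume of a minimal submanifold of a sphere bounds its codimension. The asymptotically sharp form of this is:

\begin{Thm}\label{t:sphere}
For $m\ge m_0(\lambda_0,\epsilon)$, every closed immersed minimal submanifold $\Gamma^m\subset\Sph^{N-1}$ with $\Vol(\Gamma)\le\lambda_0\Vol(\Sph^m)$ lies in a great sphere of dimension at most $(\lfloor\lambda_0\rfloor+\epsilon)\,m$.
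\end{Thm}

A heat kernel comparison gives Theorem \ref{t:all}, but loses a factor of $\e$ already for $d=1$ and does not see the integer part of $\lambda_0$. The main new ingredient is Proposition \ref{p:key}, which relates the numbers of eigenvalues at three consecutive levels. It leads to a dichotomy: in high dimensions, these numbers either have the same ratios as on a plane, or eventually grow too fast for the entropy bound.

\section{The sharp bound for the trace}\label{s:trace}

In this section and the next two, $\Sigma^n$ is a compact manifold with smooth, possibly empty, boundary and $x:\Sigma\to\RR^N$ is an arbitrary smooth immersion. Set $\phi=H+\frac12\,x^\perp$, where $H=\Delta x$, so that
\begin{align}\label{e:Lx}
\cL\,x=\phi-\frac x2\,.
\end{align}
Norms and inner products of functions are taken with respect to $d\gamma=(4\pi)^{-\frac n2}\,\e^{-\frac{|x|^2}4}\,d\Vol$. Define an operator $D$ and its quadratic form $Q$ by
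\begin{align}
D\,u=-2\,\cL\,u+\frac{|\phi|^2}{2}\,u\,,\qquad Q(u)=\int\Big(2\,|\nabla u|^2+\frac{|\phi|^2}2\,u^2\Big)\,d\gamma\,.
\end{align}
Let $0\le\beta_1\le\beta_2\le\dots$ be the Dirichlet eigenvalues of $D$, with orthonormal eigenfunctions $u_j$, and let $\cN(\beta)$ be the number of $j$ with $\beta_j\le\beta$. The normalization is such that a Hermite polynomial of degree $d$ on $\RR^n$ has eigenvalue $d$.

The first lemma compares the heat kernel of $D$ with the Mehler kernel. It is a Gaussian version of the comparison for minimal submanifolds in \cite{CLY}.

\begin{Lem}\label{l:trace}
For $q\in(0,1)$, we have $\sum_jq^{\beta_j}\le\lambda(\Sigma)\,(1-q)^{-n}$.
\end{Lem}

\begin{proof}
Write $q=\e^{-s}$ and $v=1-q^2$. For $y\in\RR^N$, set $z=y-q\,x$ and
\begin{align}
G_s(x,y)=(4\pi v)^{-\frac n2}\,\e^{-\frac{|z|^2}{4v}}\,.
\end{align}
As a function of $x\in\RR^N$, $\log G$ has gradient $Z=\frac{q\,z}{2v}$ and Hessian $-\frac{q^2}{2v}\,\mathrm{Id}$. Using \eqr{e:Lx}, we get on $\Sigma$ that
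\begin{align}
\frac{\cL\,G}{G}=-\frac{n\,q^2}{2v}+|Z^T|^2+\Big\langle\phi-\frac x2,Z\Big\rangle\,,\qquad
\frac{\partial_sG}{G}=-\frac{n\,q^2}{v}-\langle x,Z\rangle+2\,|Z|^2\,.
\end{align}
Since $\phi$ is normal, it follows that
\begin{align}
(\partial_s+D)\,G=2\,\Big|Z^\perp-\frac\phi2\Big|^2\,G\ge0\,.
\end{align}

Let $\psi\ge0$ be smooth with compact support in the interior of $\Sigma$. Then
\[
w(p,s)=\int_\Sigma G_s(x(p),x(p'))\,\psi(p')\,d\Vol(p')
\]
is a nonnegative supersolution of $\partial_s+D$. Moreover, $\liminf w(p,s)\ge\psi(p_0)$ as $(p,s)\to(p_0,0)$. To see this, keep only the integral over a small graphical neighborhood of $p_0$ and use that $|x-q\,x|=o(\sqrt v)$. The maximum principle gives $\e^{-sD}\psi\le w$. As $\psi$ was arbitrary, the kernel of $\e^{-sD}$ with respect to $d\Vol$ is at most $G_s$. Integrating over the diagonal and setting $T=\frac{1+q}{1-q}$ gives
\[
\sum_jq^{\beta_j}\le(4\pi v)^{-\frac n2}\int_\Sigma\e^{-\frac{|x|^2}{4T}}\le\Big(\frac Tv\Big)^{\frac n2}\lambda(\Sigma)=\frac{\lambda(\Sigma)}{(1-q)^n}\,.\qedhere
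\]
\end{proof}

Taking $q=\frac1n$, we get for $n\ge2$ and all $\beta\in\RR$ that
\begin{align}\label{e:crude}
\cN(\beta)\le4\,\lambda(\Sigma)\,n^\beta\,.
\end{align}

\section{A difference inequality for the counting function}

This section proves the following inequality, which does not involve the entropy. For the Hermite spectrum and integer $\beta$, its two sides agree to leading order.

\begin{Pro}\label{p:key}
Given $B\ge1$, there exist $C$ and $n_1$, depending only on $B$, so that if $n\ge n_1$, $\beta\le B$ and $\eta=n^{-\frac14}$, then
\begin{align}\label{e:key}
n\,\cN(\beta)^2\le(1+C\,\eta)\ \cN(\beta+1+\eta)\ \big(\cN(\beta)+n\,\cN(\beta-1+\eta)\big)\,.
\end{align}
\end{Pro}

We will use commutators with the coordinate functions. These are a standard source of universal eigenvalue inequalities; see Harrell and Stubbe, \cite{HS}, and see \cite{EHI} for submanifolds and \cite{CP} for shrinkers.

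Let $e_1,\dots,e_N$ be the standard basis of $\RR^N$ and let $P_{im}=\langle e_i^T,e_m\rangle$ be the tangential projection, so that $\sum_iP_{ii}=\sum_{i,m}P_{im}^2=n$. Define
\begin{align}
X_i\,u=\frac{x_i}{\sqrt2}\,u\,,\qquad a_i\,u=\sqrt2\,\Big\langle\nabla u+\frac{u}{2}\,\phi,e_i\Big\rangle\,,\qquad b_i=X_i-a_i\,.
\end{align}
On $\RR^n$, the $a_i$ and $b_i$ are the annihilation and creation operators. We write $\|a\,u\|^2$ for $\sum_i\|a_iu\|^2$, and likewise for $b$ and $X$.

\begin{Lem}\label{l:alg}
If $u$ and $v$ are smooth and $u$ vanishes on $\partial\Sigma$, then
\begin{align}
\langle a_iu,v\rangle&=\langle u,b_iv\rangle\,,& a_mX_i\,u&=P_{im}\,u+X_i\,a_mu\,,\label{e:ccr}\\
\|a\,u\|^2&=Q(u)\,,&\|b\,u\|^2&=Q(u)+n\,\|u\|^2\,.\label{e:norms}
\end{align}
Moreover, with $\delta=\beta_k-\beta_j$, we have
\begin{align}\label{e:matrix}
\langle a_iu_j,u_k\rangle=\frac{1-\delta}2\,\langle X_iu_j,u_k\rangle\,,\qquad
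\langle b_iu_j,u_k\rangle=\frac{1+\delta}2\,\langle X_iu_j,u_k\rangle\,.
\end{align}
\end{Lem}

\begin{proof}
Integration by parts and \eqr{e:Lx} give $\int\langle\nabla(uv),e_i\rangle\,d\gamma=\int uv\,(\frac{x_i}2-\phi_i)\,d\gamma$. That is,
\begin{align}\label{e:ibp}
\langle a_iu,v\rangle+\langle u,a_iv\rangle=\langle X_iu,v\rangle\,,
\end{align}
which is the first identity in \eqr{e:ccr}. The second is the product rule.

The first identity in \eqr{e:norms} holds because $\nabla u$ is tangent and $\phi$ is normal. Taking $v=X_iu$ in \eqr{e:ibp} and summing over $i$ gives $2\sum_i\langle a_iu,X_iu\rangle=\|Xu\|^2-n\,\|u\|^2$. The second identity follows by expanding $\|Xu-a\,u\|^2$.

Finally, \eqr{e:Lx} gives $D\,X_iu-X_i\,Du=X_iu-2\,a_iu$. Applying this to $u_j$ and pairing with $u_k$ gives \eqr{e:matrix}.
\end{proof}

For the rest of this section, $0\le\beta\le B$, $\eta=n^{-\frac14}$, and $C$ denotes constants that depend only on $B$. Let $\Pi^-$, $\Pi$ and $\Pi^+$ be the orthogonal projections onto the span of the $u_j$ with $\beta_j$ at most $\beta-1+\eta$, $\beta$ and $\beta+1+\eta$, respectively. Their ranks are $\cN^-$, $\cN$ and $\cN^+$.

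By \eqr{e:norms}, $\|b\,u_j\|^2$ is about $n$, while $\|a\,u_j\|^2$ is bounded. In view of \eqr{e:matrix}, most of $b\,u_j$ must then lie one level above $u_j$. The next lemma estimates the rest.

\begin{Lem}\label{l:err}
If $\beta_j\le\beta$, then
\begin{align}
\sum_i\|\Pi^+b_iu_j\|^2&\ge n-C\,\eta^{-2}\,,\label{e:err1}\\
\sum_iQ\left(X_iu_j-\Pi^+b_iu_j\right)&\le C\,\eta^{-2}\,.\label{e:err2}
\end{align}
If $v\in L^2$ and $\Pi^-v=0$, then
\begin{align}\label{e:err3}
\sum_i\|\Pi\,X_iv\|^2\le C\,\eta^{-2}\,\|v\|^2\,.
\end{align}
\end{Lem}

\begin{proof}
By \eqr{e:norms}, $\sum_{i,k}\langle a_iu_j,u_k\rangle^2=\beta_j\le B$. If $\beta_k>\beta+1+\eta$, then $y=\beta_k-\beta_j-1>\eta$ and $\beta_k\le B+1+y$. For these $k$, \eqr{e:matrix} gives
\begin{align}
\langle b_iu_j,u_k\rangle^2+\beta_k\,\langle X_iu_j,u_k\rangle^2=\frac{(2+y)^2+4\,\beta_k}{y^2}\,\langle a_iu_j,u_k\rangle^2\le\frac C{\eta^2}\,\langle a_iu_j,u_k\rangle^2\,.
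\end{align}
Summing over $i$ and these $k$, and using $\|b\,u_j\|^2\ge n$, gives \eqr{e:err1}. The same sum bounds the contribution to \eqr{e:err2} of the first term in the decomposition
\[
X_iu_j-\Pi^+b_iu_j=(1-\Pi^+)\,X_iu_j+\Pi^+a_iu_j\,.
\]
The two terms are $Q$-orthogonal and the second contributes at most $(B+2)\,B$. This gives \eqr{e:err2}.

It suffices to prove \eqr{e:err3} when $v$ is a finite combination of $u_k$'s with $\beta_k>\beta-1+\eta$. For such $k$ and for $\beta_j\le\beta$, we have $1+\beta_k-\beta_j>\eta$. Thus, \eqr{e:matrix}, with $j$ and $k$ exchanged, can be written as
\begin{align}
\Pi\,X_iv=2\int_0^\infty\e^{s(D-1)}\,\Pi\,a_i\,\e^{-sD}\,v\,ds\,.
\end{align}
On the range of $\Pi$, the norm of $\e^{s(D-1)}$ is at most $\e^{s(\beta-1)}$. Minkowski's inequality and \eqr{e:norms} give
\begin{align}
\Big(\sum_i\|\Pi\,X_iv\|^2\Big)^{\frac12}&\le2\int_0^\infty\big\|D^{\frac12}\,\e^{-s(D-\beta+1)}\,v\big\|\,ds\notag\\
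&\le2\,\|v\|\int_0^\infty\sup_{y\ge\eta}\ (y+B)^{\frac12}\,\e^{-sy}\,ds\,.
\end{align}
The supremum is at most $(s^{-\frac12}+B^{\frac12})\,\e^{-\frac{s\eta}2}$, whose integral is at most $C/\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
There is nothing to prove if $\beta<0$. Otherwise, set $T_i=\Pi^+b_i\,\Pi$ and $\rho=\sum_iT_i\,T_i^*$. By \eqr{e:ccr}, $T_i^*=\Pi\,a_i\,\Pi^+$. The operator $\rho$ is nonnegative with rank at most $\cN^+$. Therefore, \eqr{e:err1} and the Cauchy--Schwarz inequality give
\begin{align}\label{e:CS}
(n-C\,\eta^{-2})\,\cN\le\Tr\rho\le\left(\cN^+\,\Tr\rho^2\right)^{\frac12}\,.
\end{align}
For a family $Y=(Y_{imj})$ of functions with $1\le i,m\le N$ and $1\le j\le\cN$, write $\|Y\|^2=\sum_{i,m,j}\|Y_{imj}\|^2$. By cyclicity of the trace, $\Tr\rho^2=\|Y\|^2$ for
\[
Y_{imj}=T_m^*\,T_i\,u_j=\Pi\,a_m\,\Pi^+b_iu_j\,.
\]

Set $v_{mj}=\Pi^-a_mu_j$ and $W_{imj}=P_{im}\,u_j+X_i\,v_{mj}$. The second identity in \eqr{e:ccr} gives
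\begin{align}\label{e:split}
Y_{imj}=\Pi\,W_{imj}+\Pi\,X_i\,(1-\Pi^-)\,a_mu_j-\Pi\,a_m\left(X_iu_j-\Pi^+b_iu_j\right)\,.
\end{align}
The second family on the right has norm at most $C\,\eta^{-1}\sqrt{\cN}$ by \eqr{e:err3}, since $\|a\,u_j\|^2\le B$. The third satisfies the same bound by \eqr{e:norms} and \eqr{e:err2}; note that $X_iu_j-\Pi^+b_iu_j$ is smooth and vanishes on $\partial\Sigma$. As $\eta^{-1}=\eta\,\sqrt n$, we get
\begin{align}\label{e:YW}
\|Y\|\le\|W\|+C\,\eta\,\sqrt{n\,\cN}\,.
\end{align}

It remains to bound $\|W\|$. If $v$ is in the range of $\Pi$, which contains the range of $\Pi^-$, then \eqr{e:norms} gives
\begin{align}\label{e:Xv}
\|Xv\|^2\le\left(\|a\,v\|+\|b\,v\|\right)^2\le(n+C\sqrt n)\,\|v\|^2\,.
\end{align}
We expand $\|W\|^2$ into three terms. The first is $\sum_{i,m,j}\|P_{im}u_j\|^2=n\,\cN$. The cross term is of lower order: since $P$ is a projection and $\sum_m\|v_{mj}\|^2\le B$, for each $j$ we have
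\begin{align}
\Big|\sum_{i,m}\langle P_{im}u_j,X_iv_{mj}\rangle\Big|\le\|Xu_j\|\,\Big(\sum_m\|v_{mj}\|^2\Big)^{\frac12}\le C\sqrt n\,.
\end{align}
For the last term, we combine \eqr{e:Xv} with
\begin{align}
\sum_{m,j}\|v_{mj}\|^2=\sum_{k\le\cN^-}\sum_m\|\Pi\,b_mu_k\|^2\le(n+B)\,\cN^-\,.
\end{align}
Altogether, $\|W\|^2\le(1+C\,\eta^2)\,n\,(\cN+n\,\cN^-)$. By \eqr{e:YW},
\[
\Tr\rho^2\le(1+C\,\eta)\,n\,(\cN+n\,\cN^-)\,.
\]
Since $n-C\,\eta^{-2}=(1-C\,\eta^2)\,n$, inserting this in \eqr{e:CS} gives \eqr{e:key} for $n$ large.
\end{proof}

\section{The spectrum in high dimensions}

We now let $n\to\infty$. In the limit, \eqr{e:key} becomes a first order inequality for the ratio $U$ of consecutive counts. As for the frequency of drift eigenfunctions in \cite{CM2}, such an inequality gives a growth dichotomy: once $U$ departs from its model value, it never returns.

\begin{Lem}\label{l:dich}
Suppose that $\nu_{-1}=0$ and that, for all $l\ge0$, we have $\nu_l\ge0$ and
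\begin{align}\label{e:rec}
\nu_l^2\le\nu_{l+1}\,(\nu_l+\nu_{l-1})\,.
\end{align}
Then either $l!\,\nu_l=\nu_0$ for all $l\geq 0$, or $l!\,\nu_l\to\infty$.
\end{Lem}

\begin{proof}
We can assume that there is a first $l_0$ with $\nu_{l_0}>0$. By \eqr{e:rec}, $\nu_l>0$ for all $l\ge l_0$. For these $l$, the ratio $U_l=\nu_{l-1}/\nu_l$ satisfies
\[
U_{l+1}\le U_l+1\,,\qquad U_{l_0}=0\,.
\]
Thus, $l-U_l$ is nondecreasing and starts at $l_0\ge0$. If it vanishes identically, then $l_0=0$ and $U_l=l$, which is the first alternative. Otherwise, there is $\epsilon>0$ with $U_l\le l-\epsilon$ for all large $l$, and then
\[
\frac{l!\,\nu_l}{(l-1)!\,\nu_{l-1}}=\frac l{U_l}\ge1+\frac\epsilon l\,.
\]
The product of these factors diverges.
\end{proof}

The entropy bound rules out the second alternative. As a result, the spectrum near each integer is determined by the spectrum near zero:

\begin{Thm}\label{t:limit}
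Let $\Sigma_i$ be as in Section \ref{s:trace}, with dimensions $n_i\to\infty$, counting functions $\cN_i$ and $\lambda(\Sigma_i)\le\lambda_0$. After passing to a subsequence, there is a nondecreasing integer-valued function $\nu$ on $\RR$ with
\begin{align}\label{e:nu}
\nu(\sigma)=0\ \text{ for }\sigma<0\,,\qquad\nu(\sigma)\le\lambda_0\,\e^\sigma\ \text{ for all }\sigma\,,
\end{align}
so that, for every integer $d\ge0$ and every $\sigma$ outside a countable set,
\begin{align}\label{e:limit}
\lim_{i\to\infty}\ n_i^{-d}\ \cN_i\Big(d+\frac\sigma{\log n_i}\Big)=\frac{\nu(\sigma)}{d!}\,.
\end{align}
\end{Thm}

\begin{proof}
For each integer $l\ge-1$, the functions $\sigma\mapsto n_i^{-l}\,\cN_i(l+\sigma/\log n_i)$ are nondecreasing and, by \eqr{e:crude}, bounded by $4\,\lambda_0\,\e^\sigma$. By Helly's theorem, along a subsequence they converge pointwise for every $l$ to nondecreasing functions $\nu_l$. Since $D\ge0$, we have $\nu_{-1}\equiv0$, and $\nu=\nu_0$ vanishes for $\sigma<0$. As a limit of integers, $\nu(\sigma)$ is an integer.

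Fix $\sigma\in\RR$ and $r>0$. Set $q=r/n_i$ and $\alpha_l=l+\sigma/\log n_i$, so that $n_i^l\,q^{\alpha_l}\to r^l\,\e^{-\sigma}$. For each $L$ and all large $i$, Lemma \ref{l:trace} gives
\[
\sum_{l=0}^L\big(\cN_i(\alpha_l)-\cN_i(\alpha_{l-1})\big)\,q^{\alpha_l}\le\lambda_0\,\Big(1-\frac r{n_i}\Big)^{-n_i}\,.
\]
The terms $\cN_i(\alpha_{l-1})\,q^{\alpha_l}$ are $O(1/n_i)$. Letting $i\to\infty$ and then $L\to\infty$ gives
\begin{align}\label{e:gen}
\sum_{l\ge0}\nu_l(\sigma)\,r^l\le\lambda_0\,\e^\sigma\,\e^r\,.
\end{align}
Letting $r\to0$ completes the proof of \eqr{e:nu}.

Suppose now that every $\nu_l$ is continuous at $\sigma$; this excludes a countable set. Apply Proposition \ref{p:key} with $\beta=\alpha_l$ and divide by $n_i^{2l+1}$. Since $n_i^{-\frac14}\log n_i\to0$, the shifts by $\eta$ disappear in the limit and the numbers $\nu_l(\sigma)$ satisfy \eqr{e:rec}. If $l!\,\nu_l(\sigma)\to\infty$, then $\e^{-r}\sum_l\nu_l(\sigma)\,r^l\to\infty$ as $r\to\infty$, contradicting \eqr{e:gen}. Lemma \ref{l:dich} now gives \eqr{e:limit}.
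\end{proof}

A flow will only give a bound on the average of the first $k$ eigenvalues. This is enough:

\begin{Cor}\label{c:mean}
Given $\lambda_0\ge1$, an integer $d\ge1$ and $\epsilon>0$, there exists $n_0$ so that if $n\ge n_0$, $\lambda(\Sigma)\le\lambda_0$ and $\sum_{j\le k}\beta_j\le k\,d+1$, then $k\le(\lfloor\lambda_0\rfloor+\epsilon)\,\frac{n^d}{d!}$.
\end{Cor}

\begin{proof}
Otherwise, there are counterexamples with $n\to\infty$, and we pass to the subsequence given by Theorem \ref{t:limit}. Choose $\sigma_0>0$ outside the countable set with $\lambda_0\,\e^{\sigma_0}<\lfloor\lambda_0\rfloor+1$. Since $\nu$ is integer-valued, $\nu(\sigma_0)\le\lfloor\lambda_0\rfloor$. The hypothesis gives
\begin{align}
\sigma_0\,\Big(k-\cN\Big(d+\frac{\sigma_0}{\log n}\Big)\Big)&\le\log n\,\sum_{j\le k}(\beta_j-d)_+\le\log n\,\Big(1+\sum_j(d-\beta_j)_+\Big)\notag\\
&=\log n+\int_{-\infty}^0\cN\Big(d+\frac\sigma{\log n}\Big)\,d\sigma\,.
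\end{align}
Divide by $n^d$. The integrand is then at most $4\,\lambda_0\,\e^\sigma$ by \eqr{e:crude}, and it goes to zero almost everywhere by \eqr{e:nu} and \eqr{e:limit}. Hence, the right side goes to zero. However, the lower limit of the left side is at least $\sigma_0\,\epsilon/d!$.
\end{proof}

\section{Caloric functions on ancient flows}

In this section, $M_t^n$ is an ancient flow with $\lambda(M_t)\le\lambda_0$. The next lemma passes from growth rates to eigenvalues by differentiating a Gram determinant, as was done for harmonic functions by Li and Wang, \cite{LW}. The time slices need not be close to shrinkers, since the potential in $D$ is controlled by the defect term in Huisken's monotonicity formula.

\begin{Lem}\label{l:slice}
If $\dim\cP_d\ge k$ and $\delta>0$, then there exist $t<0$ and a compact smooth domain $\Sigma$ in $M_t/\sqrt{-t}$ with $\sum_{j\le k}\beta_j\le k\,d+\delta$.
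\end{Lem}

\begin{proof}
Let $V\subset\cP_d$ have dimension $k$. Set
\[
\Phi=(4\pi|t|)^{-\frac n2}\,\e^{-\frac{|x|^2}{4|t|}}\,,\qquad\phi_t=H+\frac{x^\perp}{2|t|}\,,\qquad J_t(u)=\int_{M_t}u^2\,\Phi\,.
\]
The entropy bounds all Gaussian moments. Thus, for $u\in V$, $J_t(u)$ is locally bounded in $t$ and is at most $C_u\,|t|^d$ for $t\le-1$.

The weighted monotonicity formula, \cite{H}, \cite{E}, says that if $w$ is smooth and compactly supported in space, then
\[
\frac d{dt}\int_{M_t}w\,\Phi=\int_{M_t}\left((\partial_t-\Delta)\,w-|\phi_t|^2\,w\right)\Phi\,.
\]
Take $w=u^2\chi^2$, where $\chi=\chi_0(x/R)$, $R\ge1$, and $\chi_0$ is a smooth radially nonincreasing cutoff that is one on the unit ball. Since $-(\partial_t-\Delta)\chi^2$ is the tangential trace of the Euclidean Hessian of $\chi^2$, we have
\[
\left|(\partial_t-\Delta)\,w+2\,\chi^2\,|\nabla u|^2\right|\le R^{-1}\left(\chi^2\,|\nabla u|^2+C\,u^2\right)\,.
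\]
Integrating in time, absorbing the gradient term, and letting $R\to\infty$ gives for $a<b<0$
\begin{align}\label{e:mono}
J_a(u)-J_b(u)=\int_a^b\int_{M_t}\left(2\,|\nabla u|^2+|\phi_t|^2\,u^2\right)\Phi\,dt\,.
\end{align}

In particular, the null space of $J_t$ on $V$ shrinks as $t$ decreases. These null spaces have trivial intersection, so $J_t$ is positive definite for all $t$ below some $t_0\le-1$. Let $Q_t$ be the form $Q$ of $M_t/\sqrt{-t}$. After this rescaling, $J_t$ is the squared Gaussian $L^2$ norm and $\phi=\sqrt{-t}\,\phi_t$. Thus, \eqr{e:mono} shows that $J_t$ is locally absolutely continuous and that, for almost every $t\le t_0$, $Q_t$ is finite on $V$ and
\begin{align}
-|t|\,\frac d{dt}\log\det J_t\ge\Tr_{J_t}Q_t\,.
\end{align}
Here the determinant is taken in a fixed basis of $V$. Since $\det J_t\le C\,|t|^{kd}$, there must be such a $t$ with $\Tr_{J_t}Q_t<k\,d+\delta$.

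At this time, $J_t(\chi u)\to J_t(u)$ and $Q_t(\chi u)\to Q_t(u)$ as $R\to\infty$. Therefore, for $R$ large, $\chi V$ is $k$-dimensional and the trace of $Q_t$ on it is less than $k\,d+\delta$. Let $\Sigma$ be a compact smooth domain whose interior contains the support of $\chi$. The lemma follows since $\sum_{j\le k}\beta_j$ is the minimum of the trace of $Q$ over $k$-dimensional subspaces of $W^{1,2}_0(\Sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The domain in Lemma \ref{l:slice} has entropy at most $\lambda_0$. Take $\delta=1$, apply Corollary \ref{c:mean}, and use that $\frac{n^d}{d!}\le\binom{n+d}d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:codim}]
The functions $1,x_1,\dots,x_N$ span a subspace of $\cP_1$ whose dimension is one more than that of the affine hull of the flow. Apply Theorem \ref{t:main} with $\frac\epsilon2$ in place of $\epsilon$, and increase $n_0$ if necessary.
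\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
If $\dim\cP_d\ge k\geq 1$, then Lemma \ref{l:slice}, Jensen's inequality and Lemma \ref{l:trace} give
\[
k\,q^{d+\frac\delta k}\le\sum_{j\le k}q^{\beta_j}\le\lambda_0\,(1-q)^{-n}\,.
\]
Let $\delta\to0$ and take $q=\frac d{n+d}$. The last claim is the case $d=1$.
\end{proof}

\subsection{Sharpness of Theorem \ref{t:main}}\label{ss:sharp}

Let $p=\lfloor\lambda_0\rfloor$ and take the static flow of $p$ affine $n$-planes in general position in $\RR^{p(n+1)-1}$. It is embedded and has entropy $p$. A caloric polynomial can be chosen independently on each plane, so $\dim\cP_d=p\,\binom{n+d}d$, and the flow lies in no proper affine subspace. Thus, Theorem \ref{t:main} and Corollary \ref{c:codim} are sharp. Similarly, $p$ planes through the origin show that (2) in Theorem \ref{t:shrinker} is sharp and give equality in (1) when $\lambda_0=p$. For Theorem \ref{t:sphere}, take $p$ mutually orthogonal great spheres.

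The jump at $\lambda_0=2$ also occurs for connected flows. The necks of Lawlor, \cite{L}, are connected, properly embedded minimal submanifolds of $\RR^{2n}$ asymptotic to two transverse $n$-planes. By the monotonicity formula, their entropy is $2$, and they lie in no hyperplane. Hence, the assumption $\lambda_0<2$ in the last part of Corollary \ref{c:codim} cannot be weakened.

\section{Shrinkers and minimal submanifolds of spheres}

In this section $\phi=0$, so $D=-2\,\cL$. Both remaining theorems follow by exhaustion.

\begin{proof}[Proof of Theorem \ref{t:shrinker}]
Since $\Sigma$ is proper, compactly supported functions are dense in the Gaussian $W^{1,2}$ space. Thus, the min-max values $2\mu_j$ are the decreasing limits of the $\beta_j$ of an exhaustion by compact smooth domains. Lemma \ref{l:trace} gives (1). In particular, $\mu_j\to\infty$, so these values are the eigenvalues.

For (2) and (3), it suffices to show that every sequence of shrinkers with $n\to\infty$ has a subsequence along which the claims hold. In each shrinker, choose a compact domain with $\beta_j\le2\mu_j+\frac1n$ for the finitely many $j$ with $2\mu_j\le d+1$. Its counting function satisfies, for $\beta\le d+1$,
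\begin{align}\label{e:squeeze}
\cN(\beta)\le\#\{j\,|\,2\mu_j\le\beta\}\le\cN\Big(\beta+\frac1n\Big)\,.
\end{align}
Apply Theorem \ref{t:limit} to these domains. Since $\frac{\log n}n\to0$ and $\nu\le\lfloor\lambda_0\rfloor$ just to the right of zero, \eqr{e:limit} and \eqr{e:squeeze} give (2).

Since $\mu_1=0$, we also have $\nu\ge1$ on $(0,\infty)$. When $\lambda_0<2$, it follows from \eqr{e:nu} that $\nu=0$ on $(-\infty,0)$ and $\nu=1$ on $(0,\log\frac2{\lambda_0})$. By \eqr{e:limit} and \eqr{e:squeeze}, there are $(1+o(1))\,\frac{n^d}{d!}$ indices with $2\mu_j\le d+\frac\sigma{\log n}$, and $o(n^d)$ with $2\mu_j\le d-\frac\sigma{\log n}$. This gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sphere}]
The cone over $\Gamma$ is a stationary varifold of dimension $n=m+1$, and we can assume that $n\ge3$. By the monotonicity formula, its volume in any ball of radius $r$ is at most $\lambda_0$ times that of a Euclidean $n$-ball of radius $r$. Hence, its entropy is at most $\lambda_0$. Away from the vertex, $\phi=0$.

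Let $V$ be the space of restrictions of linear functions to the cone and let $k=\dim V$, so that $\Gamma$ lies in a great sphere of dimension $k-1$. Since $n\ge3$, cutting off near the vertex and near infinity approximates each $u\in V$ in the Gaussian $W^{1,2}$ norm. By \eqr{e:Lx}, $Du=u$ and, thus, $Q(u)=\|u\|^2$ on $V$. It follows that some compact smooth domain in the cone, away from the vertex, has $\sum_{j\le k}\beta_j\le k+1$. Corollary \ref{c:mean}, with $d=1$ and $\frac\epsilon2$ in place of $\epsilon$, gives the theorem for $m$ large.
\end{proof}

\end{document}
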